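\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Speed Up Langevin]{Speed Up Langevin: arbitrarily short mixing times on $\R^d$ with additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adding a measure preserving drift to the Langevin diffusion is a classical way to accelerate it. On $\R^d$, however, the mixing time remains infinite under every Lipschitz drift, even for a Gaussian target. We show that for every smooth positive target in dimension $d\geq2$ and every $T>0$ there is a smooth, time independent drift for which the diffusion is non-explosive and mixes in time $T$, uniformly over all starting points. The noise is unchanged and nothing is assumed about the tails. This answers questions of Hwang, Hwang-Ma and Sheu on the spectral gap, and the question of the mixing time on the whole space left open by Christie, Feng, Iyer and Novikov. For the standard Gaussian, sub-exponential and Student targets we also find the exact growth that is needed: a drift with radial speed at most $s(|x|)$ in the tails can achieve this if and only if the equation $\dot r=s(r)$ explodes. The constructions rest on the explosive speed functions of the Speed Up Zig-Zag process.

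\noindent\textbf{MSC2020 subject classifications:} Primary 60J60; Secondary 65C05, 35K10.
\end{abstract}

\maketitle

\section{Introduction}

The Langevin diffusion underlies many Markov Chain Monte Carlo algorithms. It is reversible with respect to its target $\pi$, and it can be made non-reversible, with the same target and the same noise, by adding a drift $C$ such that $\dv(\pi C)=0$. Hwang, Hwang-Ma and Sheu \cite{HHS93,HHS05} proved that such a drift never decreases the spectral gap. In Section 4 of \cite{HHS05} they asked the following.
\begin{enumerate}
\item[(Q1)] Can the drift make the spectral gap arbitrarily large?
\item[(Q2)] Can it create a gap when the reversible diffusion has none?
\end{enumerate}

On compact manifolds the effect of a large drift is well understood \cite{CKRZ08,FHPS10}, and arbitrarily large gaps have been constructed on the two-dimensional sphere and torus \cite{FY16,Y18}. Christie, Feng, Iyer and Novikov \cite{CFIN23} used time dependent flows to make the mixing time of a Gibbs measure on the torus arbitrarily small. They left the whole space open, noting that the mixing time there is infinite already for a Gaussian. This raises a third question, a positive answer to which contains the other two.
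\begin{enumerate}
\item[(Q3)] Can the drift make the mixing time on $\R^d$ finite, and even arbitrarily small?
\end{enumerate}

The known results on $\R^d$ concern confining potentials. Optimal linear drifts for Gaussian targets were found in \cite{HHS93,LNP13}, and (Q1) was answered for the planar Gaussian in \cite{DFY20}. The strongest result we know is that of Feng, Li, Liu and Xu \cite{FLLX26}. They obtain arbitrarily fast decay of the relative entropy from a warm start, under growth conditions on the potential. For heavy tails, exponential and uniform ergodicity have been obtained by making the noise depend on the position \cite{RS02,BV25,MX26}. Non-reversible drifts are added to diffusions of this kind in \cite{AWWZ26}. Changing the noise is not allowed in (Q1)--(Q3).

In this article we answer (Q3) positively for every smooth positive target in dimension $d\geq2$. The idea comes from the Speed Up Zig-Zag process of Vasdekis and Roberts \cite{VR23}. They let the speed grow so fast that the deterministic dynamics reach infinity, and so also return from it, in finite time. In dimension one this gives uniform ergodicity, while the random process does not explode because the probability flux vanishes at infinity. Their process is a time change \cite{BV25}, and a time change of the Langevin diffusion would alter its noise. We therefore put all of the speed into an incompressible flow and let this flow bring the particle in from infinity.

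Section 2 recalls the non-reversible Langevin diffusion and shows that drifts of non-explosive growth leave the mixing time infinite. Section 3 contains the main results. Theorem \ref{thm:explicit} gives an explicit drift that is uniformly ergodic, and Theorem \ref{thm:short} shows that changing it on a compact set makes the mixing time as short as we please. Theorem \ref{thm:all} removes all assumptions on the tails and gives a uniform bound on the transition density. Corollary \ref{cor:HHS} answers (Q1) and (Q2). In Section 4, Theorem \ref{thm:threshold} identifies the speed functions for which this is possible. The proofs of these results are in the Appendices.

\section{The non-reversible Langevin diffusion}

Throughout, $d\geq2$ and $\pi=e^{-U}$ is a probability density on $\R^d$ with $U\in C^\infty$. We use the same letter for the measure. A \emph{flux} is a smooth vector field $J$ with $\dv J=0$, and its drift is $C=J/\pi$. We consider
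\begin{equation}\label{sde}
dX_t=\bigl(-\nabla U(X_t)+C(X_t)\bigr)\,dt+\sqrt2\,dW_t
\end{equation}
up to the explosion time $\zeta$. The generator is
\[
\cL u=\pi^{-1}\bigl(\dv(\pi\nabla u)+J\cdot\nabla u\bigr).
\]
We write $P_t$ for the semigroup, $p_t(x,y)$ for the transition density, and $\Pi f=\pi(f)$.

\begin{definition}
The drift $C$ of a flux is called admissible if $\zeta=\infty$ a.s.\ from every starting point.
\end{definition}

An admissible drift leaves $\pi$ invariant (Lemma \ref{lem:nonexp}). For such a drift we set
\[
D(t)=\sup_{x}\,\sup_{A}\,|\PP_x(X_t\in A)-\pi(A)|,\qquad \tmix=\inf\{t: D(t)\leq1/4\}.
\]
Since $D(nt)\leq(2D(t))^n$, the diffusion is uniformly ergodic exactly when $\tmix<\infty$. We also define the $L^2$ exponent
\[
\lambda(C)=\lim_{t\to\infty}t^{-1}\log\|P_t-\Pi\|_{L^2(\pi)\to L^2(\pi)}.
\]
It is an upper bound for the real part of the non-zero spectrum of the generator, which is the quantity used in \cite{HHS05}. The two agree when $C=0$. The norm of $P_t-\Pi$ is at most $2$ on $L^1(\pi)$ and at most $2D(t)$ on $L^\infty$, so interpolation gives
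\begin{equation}\label{gap.mix}
\lambda(C)\leq-\frac{\log2}{2\,\tmix}.
\end{equation}

We begin with a simple obstruction, similar to Theorem 2.1 of \cite{VR23}.

\begin{theorem}[Infinite Mixing Time]\label{thm:negative}
Assume that $|\nabla U(x)|=O(|x|)$ as $|x|\to\infty$. Let $s$ be positive, continuous and non-decreasing, with $\int^\infty dr/s(r)=\infty$. If $C$ is admissible and $|x\cdot C(x)|\leq|x|\,s(|x|)$ outside a compact set, then $D(t)=1$ for all $t$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
There are $K,R_0>0$ and a real Brownian motion $\beta$ such that, with $b(r)=Kr+s(r)$,
\[
d|X_u|\geq-b(|X_u|)\,du+\sqrt2\,d\beta_u\qquad\text{while }|X_u|\geq R_0 .
\]
We have $\int^\infty dr/b=\infty$. Otherwise $r/b(r)\leq2\int_{r/2}^r du/b(u)\to0$, so that $s/b\to1$ and $\int^\infty dr/s<\infty$.

Fix $t,M>0$ and $R\geq R_0$. On the event $\sup_{u\leq t}\sqrt2|\beta_u|\leq M$, the process $Y=|X|-\sqrt2\beta+M$ satisfies $|X|\leq Y\leq|X|+2M$, and $Y'\geq-b(Y)$ until $|X|$ reaches $R$. Starting from $x$, this takes a time of at least $\int_{R+2M}^{|x|}dr/b$, which exceeds $t$ when $|x|$ is large. Letting $M\to\infty$, we get $\PP_x(|X_t|\leq R)\to0$ as $|x|\to\infty$. Hence $D(t)\geq\pi(|x|\leq R)$ for every $R$.
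\end{proof}

In particular, no Lipschitz drift gives a Gaussian or a Student target a finite mixing time.

\section{Speed Up Langevin}

\subsection{Definition of the Drift}

A Zig-Zag particle has a velocity, which records whether it is leaving or returning. A diffusion has no such variable, so we let the position play this role. The half-space $x_1>0$ will carry mass outwards, and the half-space $x_1<0$ will carry it back. Write $r=|x|$ and $\omega=x/r$.

\begin{assumption}[Tails]\label{ass:tails}
There are $\nu,K,r_0>0$ and a smooth positive function $m$ on $[r_0,\infty)$ such that $r^{d+\nu}m(r)$ is non-increasing and
\[
\pi(x)\leq m(r),\qquad|\nabla\pi(x)|\leq Kr\,m(r)\qquad\text{for }r\geq r_0 .
\]
\end{assumption}

\begin{assumption}[Speed]\label{ass:speed}
The function $s$ is smooth and positive on $[r_0,\infty)$. For some $k\in(0,\nu)$ it satisfies
\[
0\leq rs'(r)\leq(1+k)s(r),\qquad\tau(r):=\int_r^\infty\frac{du}{s(u)}<\infty .
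\]
\end{assumption}

Assumption \ref{ass:tails} holds, with $m$ a multiple of $r^{-d-\nu}$, whenever $\pi$ and $|\nabla\pi|/r$ are $O(r^{-d-\nu})$. Examples of speed functions are $r^{1+k}$ and, for large $r_0$, $r\log^2r$.

Let $\Phi$ be a smooth function that vanishes near $0$ and equals $r^{d-1}s(r)m(r)$ for large $r$. We define
\begin{equation}\label{dipole}
J_s(x)=r^{1-d}\Bigl[(d-1)\,\Phi(r)\,\omega_1\,\omega+r\,\Phi'(r)\,(e_1-\omega_1\omega)\Bigr].
\end{equation}
This field is the row-wise divergence of the antisymmetric matrix $r^{1-d}\Phi(r)(e_1x^T-xe_1^T)$, so it is a flux. In the tails, the drift $J_s/\pi$ has radial component $(d-1)s(r)\,\omega_1\,m(r)/\pi(x)$. The flow of this drift therefore explodes along the positive $x_1$-axis, and comes in from infinity along the negative one.

\begin{remark}
The condition $k<\nu$ gives $\Phi(r)\to0$. This is the counterpart of the condition $|x|^{d-1}s(x)e^{-U(x)}\to0$ of \cite{VR23}, which leads to the same restriction for Student targets.

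For $d=2$, $m=r^{-4}$ and $s=r^2$, the field $J_s/m$ equals the complex field $z^2$ in the tails. Additive noise is known to stabilise this planar flow \cite{AKM12,HM15}. In those works the invariant measure is not prescribed.
\end{remark}

\subsection{Stability and Convergence Properties}

\begin{theorem}[Non-Explosion and Uniform Ergodicity]\label{thm:explicit}
Let Assumptions \ref{ass:tails} and \ref{ass:speed} hold. For every $\kappa>0$ and every compactly supported flux $J'$, including $J'=0$, the drift
\begin{equation}\label{drift}
C=(\kappa J_s+J')/\pi
\end{equation}
is admissible, and the diffusion \eqref{sde} is uniformly ergodic.
\end{theorem}

The proof shows that the mean time to reach the ball of radius $R$ is $O(\tau(R))$ from any starting point. Stirring inside this ball then gives the following.

\begin{theorem}[Arbitrarily Short Mixing Time]\label{thm:short}
Let Assumptions \ref{ass:tails} and \ref{ass:speed} hold. For every $\kappa,T>0$ there is a compactly supported flux $J'$ such that the drift \eqref{drift} has $\tmix\leq T$.
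\end{theorem}

\subsection{Convergence for Arbitrary Targets}

A general target may have tails heavier than any power, or infinitely many modes with arbitrarily deep valleys between them. Our main result covers all such targets, and it holds in a stronger distance.

\begin{theorem}[Uniform Mixing for Every Target]\label{thm:all}
Let $d\geq2$, let $\pi$ be any smooth positive probability density on $\R^d$, and let $T>0$. There is an admissible drift such that
\[
\sup_{x,y\in\R^d}\left|\frac{p_t(x,y)}{\pi(y)}-1\right|\leq e^{-t/T}\qquad\text{for all }t\geq T.
\]
\end{theorem}

Here the speed is produced by closed loops. We divide $\R^d$ into spherical layers, separated by thin gaps in which there is no drift. Each layer is stirred so fast that crossing it takes almost no time, so only the gaps resist the radial motion. Their total resistance is infinite, which prevents explosion. They are placed so far out that infinity is nevertheless an entrance boundary, as it is for the one-dimensional Speed Up Zig-Zag process.

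\begin{remark}
The condition $d\geq2$ cannot be dropped. In dimension one a flux is constant. If it is not zero, the scale function of \eqref{sde} is bounded at one end, so the process is transient and has no invariant probability measure. Hence only $C=0$ is admissible.
\end{remark}

\subsection{Comparison with Earlier Results}

The conditions of \cite{HHS05} on the drift are that $\dv(\pi C)=0$ and that there is no explosion. To guarantee the second, that paper assumes $C$ and $\nabla U$ to be in $L^1(\pi)$. We therefore also record when our drifts are integrable.

\begin{corollary}\label{cor:HHS}
Let $d\geq2$.
\begin{itemize}
\item For every smooth positive target, the infimum of $\lambda(C)$ over admissible drifts is $-\infty$.
\item If Assumption \ref{ass:tails} holds with $\nu>1$, the infimum over admissible drifts in $L^1(\pi)$ is also $-\infty$.
\item For a Student target with more than one degree of freedom, $\lambda(0)=0$, while $\lambda(C)<0$ for an explicit admissible $C\in L^1(\pi)$.
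\end{itemize}
\end{corollary}

Under the drift of Theorem \ref{thm:all}, the $\chi^2$-divergence from $\pi$, and hence the relative entropy, is at most $e^{-2t/T}$ for $t\geq T$ and for every initial law. Neither the warm start nor the growth conditions of \cite{FLLX26} are needed. The flows of \cite{FLLX26} have finite energy, and we make no such claim in the generality of Theorem \ref{thm:all}. For the standard Gaussian, Theorem \ref{thm:short} with $m=\pi$ gives a drift of polynomial growth, which does have finite energy.

Our results give short mixing times on $\R^d$ without using exponentially mixing flows. The construction of such flows on $\R^d$ is also asked for in \cite{CFIN23}, and we do not address it.

\section{Choice of Speed Function}

It is natural to ask how slowly the drift can grow. When the target is comparable to its envelope $m$, the obstruction of Theorem \ref{thm:negative} is the only one.

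\begin{theorem}[Explosive Speed is Necessary and Sufficient]\label{thm:threshold}
Let Assumption \ref{ass:tails} hold, and suppose that $\pi(x)\geq c\,m(|x|)$ for some $c>0$ and all large $|x|$. Let $s$ be any smooth, positive, non-decreasing function on $[0,\infty)$. Consider the admissible drifts that satisfy
\begin{equation}\label{limit}
|\omega\cdot C(x)|\leq s(|x|)\quad\text{outside some compact set}.
\end{equation}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\int^\infty dr/s(r)<\infty$.
\item[(ii)] One of these drifts has $\tmix<\infty$.
\item[(iii)] For every $T>0$, one of these drifts has $\tmix\leq T$.
\end{enumerate}
If in addition $rm'(r)=O(m(r))$, the same holds with $|C(x)|$ in place of $|\omega\cdot C(x)|$ in \eqref{limit}.
\end{theorem}

The theorem applies to $\pi\propto\exp\{-c_0(1+|x|^2)^{a/2}\}$ for $c_0>0$ and $0<a\leq2$, which includes the standard Gaussian. It applies, together with its last statement, to every Student distribution with any scale matrix. For all these targets a speed of order $r\log r$ leaves the mixing time infinite, while a speed of order $r(\log r)^{1+\epsilon}$ allows it to be arbitrarily small.

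These results concern the process in continuous time. The stirring fields in Theorems \ref{thm:short} and \ref{thm:all} come with no bound on their size, and we make no claim about the cost of simulating them.

\appendix

\section{Notation and a Criterion for Non-Explosion}

Unless stated otherwise, inner products and $L^q$ norms are taken with respect to $\pi$. For $A\subset\R^d$ we write
\[
\|u\|_A^2=\int_Au^2\pi,\qquad\cE_A(u)=\int_A|\nabla u|^2\pi,\qquad\Var_A(u)=\min_{c\in\R}\|u-c\|_A^2,
\]
and we omit $A$ when it is $\R^d$. If $u$ is smooth and $g$ is Lipschitz with compact support, then
\begin{equation}\label{ibp}
\langle\cL u,g\rangle=-\int\pi\,\nabla u\cdot\nabla g+\int g\,J\cdot\nabla u,\qquad\int g\,J\cdot\nabla u=-\int u\,J\cdot\nabla g .
\end{equation}

Let $P_t$ and $P_t^*$ be the semigroups of the fluxes $J$ and $-J$, killed at explosion. We use the following standard facts about parabolic equations with smooth coefficients \cite{F64}.
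\begin{enumerate}
\item[(P1)] The density $p_t(x,y)$ is positive and jointly continuous for $t>0$. For bounded Borel $f$, the function $u_t=P_tf$ is smooth for $t>0$ and solves $\partial_tu=\cL u$. Uniformly bounded solutions of this equation on an open set are equicontinuous on its compact subsets.
\item[(P2)] If the process starts in a bounded open spherical shell, its exit time and exit point have a joint density with respect to time and surface measure.
\item[(P3)] The two semigroups killed on leaving a ball $B$ are adjoint in $L^2(\pi)$, and each satisfies $\frac d{dt}\|u_t\|^2=-2\cE(u_t)$. By Nash's argument \cite{N58}, their densities are at most $K_Bt^{-d/2}$, where $K_B$ depends on $B$ and $\pi$ but not on $J$.
\end{enumerate}
Letting $B$ increase to $\R^d$ in (P3) shows that $P_t$ and $P_t^*$ are adjoint, and hence contractions on every $L^q$. By lower semicontinuity of $\cE$ and the Markov property, it also gives, for bounded $f$ and $u_t=P_tf$,
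\begin{equation}\label{energy}
\|u_{t_2}\|^2+2\int_{t_1}^{t_2}\cE(u_t)\,dt\leq\|u_{t_1}\|^2,\qquad0\leq t_1<t_2 .
\end{equation}

The next lemma is a cut-off criterion of a familiar kind, see for example \cite{S99}.

\begin{lemma}\label{lem:nonexp}
Suppose that there are compactly supported Lipschitz functions $\eta_n$ with values in $[0,1]$ such that $\eta_n\to1$ pointwise and
\[
\cE(\eta_n)+\int|J\cdot\nabla\eta_n|\,dx\to0 .
\]
Then $C=J/\pi$ is admissible. For any admissible $C$, the drift $-C$ is admissible and $\pi$ is invariant.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:nonexp}]
The function $v(x)=\E_xe^{-\zeta}$ takes values in $[0,1]$, is smooth, and solves $\cL v=v$. By \eqref{ibp} with $g=\eta_n^2v$,
\begin{align*}
\int\eta_n^2v^2\pi&=-\int\bigl(\eta_n^2|\nabla v|^2+2\eta_nv\,\nabla\eta_n\cdot\nabla v\bigr)\pi-\int v^2\eta_n\,J\cdot\nabla\eta_n\\
&\leq\cE(\eta_n)+\int|J\cdot\nabla\eta_n| .
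\end{align*}
Hence $v=0$, which is the first claim.

If $C$ is admissible, then $\langle1,P_t^*1\rangle=\langle P_t1,1\rangle=1$. By continuity $P_t^*1=1$ everywhere, and so $\pi(P_tf)=\langle f,P_t^*1\rangle=\pi(f)$.
\end{proof}

\section{Proof of Theorem \ref{thm:explicit} (Uniform Ergodicity)}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
For large $r$, Assumptions \ref{ass:tails} and \ref{ass:speed} give
\begin{equation}\label{phi}
r\Phi'(r)\leq-(\nu-k)\Phi(r),\qquad\tau(r)\geq\frac r{k\,s(r)} .
\end{equation}
For the second bound we used $s(u)\leq s(r)(u/r)^{1+k}$ for $u\geq r$. The first shows that $\Phi$ eventually decreases and is $O(r^{k-\nu})$.

Let $\eta_n$ be radial, equal to $1$ for $r\leq n$, equal to $0$ for $r\geq n+1$, and linear in between. Then $\cE(\eta_n)\leq\pi(|x|>n)$, and by \eqref{dipole} we have $\int|J\cdot\nabla\eta_n|=O(\Phi(n))$. Lemma \ref{lem:nonexp} shows that $C$ is admissible.

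For large $r$ consider the bounded function $V(x)=\tau(r)\,\omega_1$. We have
\[
\nabla V=\tau'\omega_1\omega+\frac\tau r(e_1-\omega_1\omega),\qquad
\Delta V=\Bigl(\tau''+\frac{d-1}r\tau'-\frac{d-1}{r^2}\tau\Bigr)\omega_1 .
\]
Using $\tau'=-1/s$ and \eqref{phi},
\begin{align*}
J_s\cdot\nabla V&=r^{1-d}\bigl[(d-1)\Phi\tau'\omega_1^2+\Phi'\tau(1-\omega_1^2)\bigr]\\
&\leq-m\Bigl[(d-1)\omega_1^2+\frac{\nu-k}k(1-\omega_1^2)\Bigr].
\end{align*}
Also $|\tau'|\leq k\tau/r$ and $0\leq\tau''=s'/s^2\leq k(1+k)\tau/r^2$. Thus $|\nabla V|=O(\tau/r)$ and $|\Delta V|=O(\tau/r^2)$, and Assumption \ref{ass:tails} gives $\dv(\pi\nabla V)=O(\tau m)=o(m)$. Since $m\geq\pi$, there are $c_1,R_0>0$, not depending on $J'$, such that $\cL V\leq-c_1$ at all points with $r\geq R_0$ outside the support of $J'$.

Let $R\geq R_0$ be such that $J'$ is supported in $\{|x|<R\}$, and put $\sigma_R=\inf\{t:|X_t|\leq R\}$. Since $|V|\leq\tau(R)$ for $r\geq R$, It\^o's formula and non-explosion give
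\begin{equation}\label{hitting}
\sup_x\E_x\sigma_R\leq2\tau(R)/c_1 .
\end{equation}
Hence there is a $t_0$ with $\PP_x(\sigma_R\leq t_0)\geq1/2$ for all $x$. By (P1), $p_t(z,y)$ has a positive lower bound for $|y|,|z|\leq R$ and $1\leq t\leq t_0+1$. By the strong Markov property, the law of $X_{t_0+1}$ dominates a fixed positive multiple of Lebesgue measure on the ball, whatever the starting point. This is Doeblin's condition, and uniform ergodicity follows.
\end{proof}

\section{Stirring a Bounded Domain}

A large drift forces solutions to be nearly constant along its streamlines \cite{BHN05,CKRZ08,FHPS10}. We use a tube of closed streamlines that visits every cell of a fine grid. Long streamlines are also used in \cite{DFY20}, and flows are transported by diffeomorphisms in \cite{FLLX26}. To obtain decay we modify the $L^2$ norm, as in hypocoercivity \cite{DMS15}. Part of each cell is left unstirred, so that the averages taken there move at a rate that does not depend on the stirring.

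\begin{lemma}\label{lem:stir}
Let $A$ be an open ball or a bounded open spherical shell, let $J^0$ be a flux, and let $\Lambda>0$. There are a flux $J'$ with compact support in $A$ and a quadratic form $B$ on $L^2(A)$ with $|B(u)|\leq\frac12\|u\|_A^2$ that have the following property. If $J=J^0+J'$ on $A$, then every smooth solution of $\partial_tu=\cL u$ satisfies
\begin{equation}\label{stir}
\frac d{dt}B(u)\leq-\Lambda\Var_A(u)+\cE_A(u)+\|u\|_A^2 .
\end{equation}
If $J=-J^0-J'$ on $A$, the same holds with $-B$ in place of $B$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:stir}]
\textbf{Step 1: The grid.} Let $Q_1,\dots,Q_N$ be the cubes of a grid of side $\ell$ that are contained in $A$. In the interior of each $Q_i$ take two disjoint closed balls $O_i,O_i'$ of radius $\ell/8$, in fixed relative positions. Let $\theta_i$ and $\theta_i'$ be the probability densities on these balls obtained by translating and dilating one smooth radial bump. Put
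\[
\alpha_i(u)=\int u\,\theta_i\,dx,\qquad\beta_i(u)=\int u\,\theta_i'\,dx,\qquad\bar\alpha=\frac1N\sum_i\alpha_i .
\]
The density $\pi$ is bounded above and below on $A$. The Poincar\'e inequality on cubes therefore gives, with $K$ independent of $\ell$,
\begin{equation}\label{cubes}
\sum_i\|u-\alpha_i\|_{Q_i}^2+\ell^d\sum_i(\beta_i-\alpha_i)^2\leq K\ell^2\cE_A(u).
\end{equation}

The part $A'$ of $A$ not covered by the cubes has volume $O(\ell)$. By the H\"older and Sobolev inequalities, $\|v\|_{A'}^2\leq o(1)(\|v\|_A^2+\cE_A(v))$ as $\ell\to0$, uniformly in $v$. We apply this to $v=u-\bar\alpha$, use \eqref{cubes} on the cubes, and absorb the term $o(1)\|v\|_A^2$. This gives, with $K_0$ independent of $\ell$,
\[
\Var_A(u)\leq K_0\ell^d\sum_i(\alpha_i-\bar\alpha)^2+o(1)\,\cE_A(u).
\]
Set $L=2\Lambda K_0\ell^d$. Since $\sum_i(\alpha_i-\bar\alpha)=0$, we obtain for small $\ell$
\begin{equation}\label{main.term}
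\begin{split}
-L\sum_i(\alpha_i-\bar\alpha)(\beta_i-\beta_1)&\leq-\frac L2\sum_i(\alpha_i-\bar\alpha)^2+\frac L2\sum_i(\beta_i-\alpha_i)^2\\
&\leq-\Lambda\Var_A(u)+\tfrac12\cE_A(u).
\end{split}
\end{equation}
We fix such an $\ell$.

\textbf{Step 2: The tube.} As $d\geq2$, the open set $\Omega=A\setminus\bigcup_iO_i$ is connected. We construct a flux $j$ and smooth functions $g_i$, all with compact support in $\Omega$, such that
\begin{equation}\label{tube}
j\cdot\nabla g_i=\theta_i'-\theta_1',\qquad i=1,\dots,N.
\end{equation}
Use coordinates centred at a point of $\Omega$, and let $j^0=\chi(|x|)(-x_2,x_1,0,\dots,0)$, where $\chi$ is a smooth cut-off with small support that equals $1$ near $0$. Let $\vartheta_0$ be a small copy of the bump, centred off the axis of rotation and supported where $\chi=1$. Let $\vartheta_a$ be its rotation by the angle $a$, so that $j^0\cdot\nabla\vartheta_a=-\partial_a\vartheta_a$. If the copy is small enough, there are angles $a_1,\dots,a_N$ for which the $\vartheta_{a_i}$ have disjoint supports. The functions $g_i^0=-\int_{a_1}^{a_i}\vartheta_a\,da$ satisfy $j^0\cdot\nabla g_i^0=\vartheta_{a_i}-\vartheta_{a_1}$.

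We now use the disc theorem \cite[Chapter 8, Section 3]{H76}: in a connected open subset of $\R^d$, $d\geq2$, any $N$ orientation preserving embeddings of the closed ball with disjoint images can be carried to any other $N$ such embeddings by a diffeomorphism of the set. It gives a diffeomorphism $\Psi$ of $\Omega$ that maps the support of each $\vartheta_{a_i}$ onto $O_i'$ by a translation and a dilation. Put
\[
j=\Bigl(\frac{D\Psi\,j^0}{\det D\Psi}\Bigr)\circ\Psi^{-1},\qquad g_i=g_i^0\circ\Psi^{-1}.
\]
Then $\dv j=0$ by Piola's identity, and \eqref{tube} follows from the chain rule.

\textbf{Step 3: The speed.} For $M>0$ let
\[
J'=Mj,\qquad B(u)=\frac LM\sum_i\bigl(\alpha_i(u)-\bar\alpha(u)\bigr)\langle u,g_i\rangle .
\]
Since $j$ vanishes on every $O_i$, \eqref{ibp} and \eqref{tube} give
\[
\frac d{dt}\alpha_i(u)=O\bigl(\cE_A(u)^{1/2}\bigr),\qquad
\frac d{dt}\langle u,g_i\rangle=-M(\beta_i-\beta_1)+O\bigl(\cE_A(u)^{1/2}\bigr),
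\]
with constants that do not depend on $M$ or $u$. Hence $\frac d{dt}B(u)$ equals the left side of \eqref{main.term} plus $O(M^{-1})(\cE_A(u)+\|u\|_A^2)$. Also $B(u)=O(M^{-1})\|u\|_A^2$. Taking $M$ large proves \eqref{stir}. The same calculation applies when the signs of $M$ and $J^0$ are reversed.
\end{proof}

\begin{proposition}\label{prop:diss}
Let $(A_j)$ be a locally finite family of disjoint sets as in Lemma \ref{lem:stir}. Let $J_j'$ be the flux given by that lemma for $A_j$, a common flux $J^0$ and a number $\Lambda_j>0$. Suppose that the drift of $J=J^0+\sum_jJ_j'$ is admissible, and set
\[
\cF(u)=\cE(u)+\sum_j\Lambda_j\Var_{A_j}(u).
\]
For bounded Borel $f$ let $u_t$ be $P_tf$ or $P_t^*f$. Then there is a continuous function $H$ on $(0,\infty)$ such that $\frac12\|u_t\|^2\leq H(t)\leq\frac32\|u_t\|^2$ and
\begin{equation}\label{diss}
H(t_2)+\int_{t_1}^{t_2}\bigl(\cF(u_t)-\|u_t\|^2\bigr)\,dt\leq H(t_1),\qquad0<t_1<t_2 .
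\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:diss}]
Take $H(t)=\|u_t\|^2\pm\sum_jB_j(u_t)$, where $B_j$ is the form from Lemma \ref{lem:stir} and the minus sign is used for $P_t^*$. The $A_j$ are disjoint, so $\sum_j|B_j(u)|\leq\frac12\|u\|^2$. This gives the bounds on $H$, and also its continuity, since $t\mapsto u_t$ is continuous in $L^2$. Integrate \eqref{stir} over $[t_1,t_2]$, sum over $j$, and add \eqref{energy}.
\end{proof}

\section{Proof of Theorem \ref{thm:short} (Arbitrarily Short Mixing Time)}

\begin{proof}[Proof of Theorem \ref{thm:short}]
Let $\epsilon=1/20$. By \eqref{hitting} we can choose $R$ so that, for every $J'$ supported in $A=\{|x|<R\}$,
\begin{equation}\label{choose.R}
\pi(A^c)\leq\epsilon,\qquad\sup_x\PP_x(\sigma_R>T/4)\leq\epsilon .
\end{equation}
Let $J_n'$ be given by Lemma \ref{lem:stir} for $A$, $J^0=\kappa J_s$ and $\Lambda=n$. The resulting drift is admissible by Theorem \ref{thm:explicit}. Denote its semigroup by $P_t^n$. Let $f_n$ be arbitrary indicator functions, and put
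\[
u_n(t,x)=P_t^nf_n(x),\qquad w_n=\bigl(|u_n-\pi(f_n)|-\epsilon\bigr)^+\in[0,1].
\]
We will show that
\begin{equation}\label{goal}
\limsup_n\,\sup_xw_n(T,x)\leq2\epsilon .
\end{equation}
Since the $f_n$ are arbitrary and $3\epsilon<1/4$, this gives $D(T)\leq1/4$ for large $n$.

For every stopping time $S\leq t$ of the $n$th process, the strong Markov property and Jensen's inequality give
\begin{equation}\label{sub}
w_n(t,x)\leq\E_xw_n(t-S,X_S).
\end{equation}

\textbf{Step 1: The ball $A$ and its boundary.} By \eqref{diss},
\[
\int_0^T\bigl(\cE(u_n)+n\Var_A(u_n)\bigr)\,dt\leq\tfrac32+T .
\]
Let $c_n(t)$ be the $\pi$-average of $u_n(t,\cdot)$ over $A$. Since $0\leq u_n\leq1$ and $\pi$ is invariant, $|c_n-\pi(f_n)|\leq\pi(A^c)\leq\epsilon$. Thus $w_n\leq|u_n-c_n|$, and $w_n\to0$ in $L^2((0,T)\times A)$. The trace inequality
\[
\int_{\partial A}v^2\leq K\bigl(\|v\|_A^2+\|v\|_A\,\cE_A(v)^{1/2}\bigr),
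\]
applied to $v=u_n-c_n$, shows that $w_n\to0$ in $L^2((0,T)\times\partial A)$ as well.

\textbf{Step 2: Fixed points outside $A$.} Let $|x|>R$. The law of $(\sigma_R,X_{\sigma_R})$ under $\PP_x$ does not depend on $n$. It is absolutely continuous on $(0,\infty)\times\partial A$, as we see by applying (P2) to the shell $\{R<|y|<R'\}$ and letting $R'\to\infty$. Taking $S=\sigma_R\wedge t$ in \eqref{sub}, and using Step 1 and \eqref{choose.R}, we get
\[
\limsup_nw_n(t,x)\leq\epsilon\qquad\text{for }|x|>R,\ t\in[T/4,T].
\]
Outside $\bar A$ all the $u_n$ solve the same equation. Let $A^+=\{|x|<R+1\}$. The equicontinuity in (P1) gives
\[
\delta_n:=\sup_{[T/4,T]\times\partial A^+}(w_n-\epsilon)^+\to0 .
\]
Step 1 and dominated convergence also give
\[
\delta_n':=\int_{T/4}^T\int_{A^+}(w_n-\epsilon)^+\,dy\,dt\to0 .
\]

\textbf{Step 3: A uniform bound on $A^+$.} Let $|x|\leq R+1$, $t\in[T/2,T]$ and $h\in[T/8,T/4]$. In \eqref{sub} take for $S$ the minimum of $h$ and the exit time from $A^+$. By (P3), the killed process has density at most $K_1$ at time $h$, where $K_1$ does not depend on $n$, $x$ or $h$. Therefore
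\[
w_n(t,x)\leq\epsilon+\delta_n+K_1\int_{A^+}\bigl(w_n(t-h,y)-\epsilon\bigr)^+dy .
\]
Averaging over $h$ gives $w_n(t,x)\leq\epsilon+\delta_n+8K_1\delta_n'/T$.

\textbf{Step 4: All starting points.} For $|x|>R+1$ take $t=T$ and $S=\sigma_{R+1}\wedge(T/4)$ in \eqref{sub}. By \eqref{choose.R} and Step 3, $w_n(T,x)\leq2\epsilon+\delta_n+8K_1\delta_n'/T$. This proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{thm:all} (Every Target)}

Set $q=2d/(d-1)$. Then $q>2$, and $H^1$ embeds compactly in $L^q$ on bounded smooth domains. For a shell $G=\{a\leq|x|\leq b\}$ define the resistance $\cR(G)$ by
\[
\cR(G)^{-1}=\min\{\cE_G(u):u=0\text{ on }|x|=a,\ u=1\text{ on }|x|=b\}.
\]
The minimiser is smooth on $G$ and takes values in $[0,1]$. Let $\Gamma(G)$ be the least constant such that $\|u\|_{L^q(G)}^2\leq\Gamma(G)\,\cE_G(u)$ for all $u\in H^1$ that vanish on $|x|=a$.

\begin{lemma}\label{lem:gaps}
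For every $\epsilon>0$ there are radii $0<a_1<b_1<a_2<b_2<\cdots$ tending to infinity such that the gaps $G_j=\{a_j\leq|x|\leq b_j\}$ satisfy
\[
\Gamma(G_j)\leq\epsilon,\qquad\sum_j\cR(G_j)=\infty,\qquad\|\varrho\|_{q/2}\leq2\epsilon,
\]
where $\varrho(x)=\sum_{j:\,b_j<|x|}\cR(G_j)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:gaps}]
Let $\mu(r)$ be the density of $|x|$ under $\pi$. A radial test function with derivative proportional to $1/\mu$ gives $\cR(G)\geq\int_a^bdr/\mu$. Since $\int\mu=1$, the Cauchy--Schwarz inequality gives $\int_\rho^\infty dr/\mu=\infty$ for every $\rho>0$.

If $a,b$ stay in a compact subset of $(0,\infty)$, then $\cR(G)$ and $\Gamma(G)$ tend to zero uniformly as $b-a\to0$. For $\cR$, this is because $\int_a^b|\partial_ru|^2dr\geq1/(b-a)$ along every ray. For $\Gamma$, extend $u$ by zero to the ball of radius $b$, apply the Poincar\'e--Sobolev inequality there with an exponent larger than $q$, and then use H\"older's inequality on $G$.

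Choose disjoint compact intervals $I_n=[\rho_n,\rho_n']$, $n\geq1$, increasing to infinity, such that $\rho_1>0$ and
\[
\pi(|x|>\rho_n)^{2/q}\leq\epsilon2^{-n},\qquad\int_{I_n}\frac{dr}{\mu}=2 .
\]
Divide $I_n$ into finitely many intervals, so short that each corresponding shell has $\cR\leq1$ and $\Gamma\leq\epsilon$. Either the odd-numbered or the even-numbered shells have total resistance at least $1$. From that family keep a subfamily with total resistance in $[1,2]$.

The shells kept for all $n$ are the gaps. The first two properties are clear. For the third, $\varrho\leq2\sum_n1_{\{|x|>\rho_n\}}$, and we use the triangle inequality in $L^{q/2}$.
\end{proof}

Given these gaps, define the layers $A_1=\{|x|<a_1\}$ and $A_j=\{b_{j-1}<|x|<a_j\}$ for $j\geq2$. Write $\cR_j=\cR(G_j)$.

\begin{lemma}\label{lem:sobolev}
There are numbers $\Lambda_j>0$ such that $\cF=\cE+\sum_j\Lambda_j\Var_{A_j}$ satisfies
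\[
\|u-\pi(u)\|_q^2\leq100\,\epsilon\,\cF(u)
\]
for all bounded smooth $u$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:sobolev}]
Let $\bar u_j$ be the $\pi$-average of $u$ over $A_j$, let $D_j=A_j\cup G_j\cup A_{j+1}$, and put
\[
N_j(u)=\max\Bigl\{\epsilon^{-1}\|u-\bar u_j\|_{L^q(A_j\cup G_j)}^2,\ \cR_j^{-1}(\bar u_{j+1}-\bar u_j)^2\Bigr\}.
\]
If $u\in H^1(D_j)$ is constant on each of $A_j$ and $A_{j+1}$, then $N_j(u)\leq\cE_{D_j}(u)$ by the definitions of $\Gamma$ and $\cR$. We claim that for some $\Lambda_j'>0$ and all $u\in H^1(D_j)$,
\begin{equation}\label{local}
N_j(u)\leq2\cE_{D_j}(u)+\Lambda_j'\bigl(\Var_{A_j}(u)+\Var_{A_{j+1}}(u)\bigr).
\end{equation}
Otherwise there is a sequence of functions with $\bar u_j=0$, $N_j=1$ and $\cE_{D_j}\leq1/2$, whose variances on the two layers tend to zero. As $D_j$ is connected, the sequence is bounded in $H^1(D_j)$. A subsequence converges weakly in $H^1$ and strongly in $L^q$. The limit is constant on each layer and has $N_j=1$ and $\cE_{D_j}\leq1/2$, a contradiction.

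Set $\Lambda_j=\Lambda_{j-1}'+\Lambda_j'$, with $\Lambda_0'=0$. Every point lies in at most two of the $D_j$, so \eqref{local} gives $\sum_jN_j(u)\leq4\cF(u)$. Let $v$ equal $\bar u_j$ on $A_j\cup G_j$. Since $q\geq2$,
\[
\|u-v\|_q^2\leq\sum_j\|u-\bar u_j\|_{L^q(A_j\cup G_j)}^2\leq4\epsilon\,\cF(u).
\]
For $x\in A_j\cup G_j$, the Cauchy--Schwarz inequality gives
\[
(v(x)-\bar u_1)^2\leq\Bigl(\sum_{i<j}\cR_i\Bigr)\sum_{i<j}N_i(u)\leq4\varrho(x)\,\cF(u),
\]
and therefore $\|v-\bar u_1\|_q^2\leq8\epsilon\,\cF(u)$. We conclude that
\[
\|u-\pi(u)\|_q\leq2\|u-\bar u_1\|_q\leq2(2+\sqrt8)\sqrt{\epsilon\cF(u)}\leq10\sqrt{\epsilon\cF(u)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $\gamma=\min\{1/2,\,T/(64d)\}$, and apply Lemmas \ref{lem:gaps} and \ref{lem:sobolev} with $\epsilon=\gamma/100$. Let $J=\sum_jJ_j'$, where $J_j'$ is given by Lemma \ref{lem:stir} for $A_j$, $\Lambda_j$ and $J^0=0$. The sum is locally finite, so $J$ is a flux.

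\textbf{Step 1: Non-explosion.} Given $n$, choose $n'$ such that $S_n=\sum_{j=n}^{n'}\cR_j\geq n$. Let $\eta_n$ be the Lipschitz function that equals $1$ for $|x|\leq a_n$, equals $0$ for $|x|\geq b_{n'}$, is constant on each layer, and drops by $\cR_j/S_n$ across $G_j$ for $n\leq j\leq n'$. On $G_j$ we take it to be an affine function of the minimiser that defines $\cR_j$. Then
\[
J\cdot\nabla\eta_n=0,\qquad\cE(\eta_n)=\sum_{j=n}^{n'}\frac{(\cR_j/S_n)^2}{\cR_j}=\frac1{S_n}\to0 .
\]
By Lemma \ref{lem:nonexp} the drifts $\pm J/\pi$ are admissible and leave $\pi$ invariant.

\textbf{Step 2: Mixing.} We apply Nash's method \cite{N58} to the function $H$ of Proposition \ref{prop:diss}. Let $f$ be bounded with $\pi(f)=0$ and $\|f\|_1\leq1$. Then $u_t=P_tf$ has the same properties. By H\"older's inequality and Lemma \ref{lem:sobolev},
\[
\|u_t\|^2\leq\gamma\cF(u_t)\leq\tfrac12\cF(u_t),\qquad
\|u_t\|^{2+2/d}\leq\|u_t\|_1^{2/d}\,\|u_t\|_q^2\leq\gamma\cF(u_t).
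\]
Since $\|u_t\|^2\geq2H(t)/3$ and $(2/3)^{1+1/d}\geq1/2$, \eqref{diss} gives
\[
H(t_2)-H(t_1)\leq-\frac1{4\gamma}\int_{t_1}^{t_2}H^{1+1/d}\,dt,\qquad0<t_1<t_2 .
\]
As long as $H$ is positive, $H^{-1/d}$ therefore grows at a rate of at least $1/(4d\gamma)$. Hence $H(t)\leq(4d\gamma/t)^d$. Using $\|f-\pi(f)\|_1\leq2\|f\|_1$ for general $f$, we obtain
\[
\|P_t-\Pi\|_{L^1\to L^2}\leq2\sqrt2\,(4d\gamma/t)^{d/2}.
\]
The same bound holds for $P_t^*-\Pi$, and so by duality for the norm of $P_t-\Pi$ from $L^2$ to $L^\infty$. Since $P_T-\Pi=(P_{T/2}-\Pi)^2$,
\[
\|P_T-\Pi\|_{L^1\to L^\infty}\leq8\,(8d\gamma/T)^d\leq8^{1-d}\leq e^{-2}.
\]
If $nT\leq t<(n+1)T$ with $n\geq1$, then $P_t-\Pi=P_{t-nT}(P_T-\Pi)^n$. Its norm from $L^1$ to $L^\infty$ is thus at most $e^{-2n}\leq e^{-t/T}$. This norm is the supremum of the continuous function $|p_t(x,y)/\pi(y)-1|$.
\end{proof}

\section{Proofs of Corollary \ref{cor:HHS} and Theorem \ref{thm:threshold}}

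\begin{proof}[Proof of Corollary \ref{cor:HHS}]
The first statement follows from Theorem \ref{thm:all} and \eqref{gap.mix}.

For the second, take $s(r)=r^{1+k}$ with $0<k<\nu-1$. By \eqref{phi}, $\Phi$ eventually decreases and is $O(r^{k-\nu})$. An integration by parts gives $\int^\infty(\Phi+r|\Phi'|)\,dr<\infty$, so $\int|J_s|\,dx<\infty$. The drifts of Theorem \ref{thm:short} are therefore in $L^1(\pi)$, and \eqref{gap.mix} applies to them.

A Student target satisfies Assumption \ref{ass:tails} with $\nu$ equal to its degrees of freedom. With the same $s$, Theorem \ref{thm:explicit} and \eqref{gap.mix} give $\lambda(J_s/\pi)<0$. On the other hand, $\lambda(0)<0$ would be a Poincar\'e inequality, which implies a finite exponential moment. Hence $\lambda(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Clearly (iii) implies (ii). The assumptions give $|\nabla U|=|\nabla\pi|/\pi=O(r)$, so (ii) implies (i) by Theorem \ref{thm:negative}.

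Assume (i), fix $k\in(0,\nu)$, and define $\tilde s$ on $(0,\infty)$ by
\[
\frac1{\tilde s(r)}=\frac{1+k}{r^{1+k}}\int_0^r\frac{u^k}{s(u)}\,du=(1+k)\int_0^1\frac{v^k}{s(rv)}\,dv .
\]
The second expression shows that $\tilde s$ is smooth and non-decreasing, and that $\tilde s\leq s$. The first shows that $r^{1+k}/\tilde s$ increases, so $r\tilde s'\leq(1+k)\tilde s$. By Fubini's theorem,
\[
\int_0^\infty\frac{dr}{\tilde s(r)}=\frac{1+k}k\int_0^\infty\frac{dr}{s(r)}<\infty .
\]
Thus $\tilde s$ satisfies Assumption \ref{ass:speed}, and we apply Theorem \ref{thm:short} to it. Outside a compact set the resulting drift has
\[
|\omega\cdot C|\leq\kappa(d-1)\,\tilde s\,m/\pi\leq\kappa(d-1)\,s/c .
\]
Taking $\kappa\leq c/(d-1)$ proves (iii).

If $rm'=O(m)$, then $r\Phi'=O(\Phi)$, and \eqref{dipole} gives $|J_{\tilde s}|=O(\tilde s\,m)$. For a smaller $\kappa$ we then have $|C|\leq s$ outside a compact set, which proves the last statement.
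\end{proof}

\end{document}
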